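\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\loc}{{\rm loc}}
\newcommand{\col}{{\rm col}}
\newcommand{\ee}{\mathrm e}
\begin{document}
\title{Dimension-Uniform Second-Order Prediction from Product Haar Measurements and a Matching Nonadaptive Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the posterior predictive state of a Haar-random pure state in dimension $d$ after $n$ copies have been measured separately with the Haar POVM. Its risk was known to agree with the collective optimum to first order at fixed $d$. We determine the gap, uniformly in $d$. An exact leave-one-out identity shows that the optimal mean infidelity is $\frac{d-1}{n+d}+\frac{d(d-1)}{n^2}(\log n-H_d)+O((d/n)^3\log^3(n/d))$ for all $n\ge2d$, where $H_d$ is the harmonic number and the implied constant is absolute. We obtain the corresponding expansions of the posterior purity and the relative-entropy risk. Relative-entropy risk $\epsilon$ requires $(1+o(1))\frac{d-1}{\epsilon}\log\frac d\epsilon$ copies, however $d/\epsilon$ tends to infinity, and we identify the additive overhead over collective measurements. A second-order van Trees argument shows that no nonadaptive single-copy measurement improves the logarithmic term of the infidelity. The optimal nonadaptive sample count for mean infidelity $\epsilon$ is therefore $\frac{d-1}{\epsilon}+d\log\frac1\epsilon+O(d)$. Finally, we compute the limiting performance when $n/d$ converges, and find a transition at $n=d$.
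\end{abstract}

\section{Introduction}
An observer who has measured $n$ copies of an unknown pure state may be asked to describe a further copy by a density operator. Under quantum relative-entropy loss, the best description is the posterior mean, and the risk is its expected entropy \cite{TK}. How small this risk is depends on the measurement. A joint measurement of all copies is optimal, whereas the simplest covariant choice applies the Haar POVM to each copy separately. This paper determines how much the second choice loses, and whether any other nonadaptive single-copy measurement loses less.

The collective problem has an exact solution. Write $\cF$ for the optimal mean fidelity of a reported ray, $\cP$ for the mean posterior purity, and $R$ for the relative-entropy risk. For the Haar prior on the pure states of $\mathbb C^d$, the best values over all measurements are
\begin{equation}\label{eq:col}
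 \cF_n^\col=\frac{n+1}{n+d},\qquad
 \cP_n^\col=\frac{(n+1)^2+d-1}{(n+d)^2},\qquad
 R_n^\col=\log(n+d)-\frac{n+1}{n+d}\log(n+1).
\end{equation}
The first value is due to Massar and Popescu for qubits and to Hayashi in general \cite{MP,Hay}. The other two were obtained by Hayashi, Dasgupta, and Warsi \cite{HDW}.

The closest work on the product Haar measurement, whose values we mark by ``loc'', is that of Warsi, Dasgupta, and Hayashi \cite{WDH}. They express the posterior mean through permanents (see also \cite{Shc}) and prove that it is minimax for this measurement. They show that $1-\cP_n^\loc\le(d^2+d-2)/n$, which gives the sample count $O((d^2/\epsilon)\log(d/\epsilon))$. For fixed $d$ they also prove
\begin{equation}\label{eq:old}
 R_n^\loc=(d-1)\frac{\log n}{n}+o\Big(\frac{\log n}{n}\Big),\qquad
 \cP_n^\loc=1-\frac{2(d-1)}{n}+o(n^{-1}).
\end{equation}
Their remainders have no rate and no control in $d$.

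Two other bodies of work bear on the question. First-order optimality of separate measurements for pure states in fixed dimension goes back to \cite{Hay,GM}, and was shown for random qubit measurements in \cite{BMM}. In tomography, Kueng, Rauhut, and Terstiege \cite{KRT} and Gu\c t\u a, Kahn, Kueng, and Tropp \cite{GKKT} obtained squared error $O(d/n)$ from random rank-one measurements, with constants that are not sharp. The bound of \cite{GKKT} already implies a sample count of order $(d/\epsilon)\log(d/\epsilon)$. We use that bound as an input and do not count the linear order in $d$ as a contribution.

Our first contribution is a second-order expansion with absolute constants. Put $H_d=\sum_{j\le d}1/j$ and
\begin{equation}\label{eq:Xi}
 \Xi_n:=\frac{d(d-1)}{n^2}\,(\log n-H_d).
\end{equation}
For all $d\ge2$ and $n\ge2d$, Theorem~\ref{thm:main} gives
\[
 \cF_n^\col-\cF_n^\loc=\Xi_n+O\Big(\frac{d^3}{n^3}\log^3\frac nd\Big),\qquad
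 \cP_n^\col-\cP_n^\loc=2\Xi_n+O\Big(\frac{d^3}{n^3}\log^3\frac nd\Big).
\]
Theorem~\ref{thm:entropy} gives $R_n^\loc-R_n^\col=(1+o(1))\,\Xi_n\log n$ whenever $n/d\to\infty$. Thus \eqref{eq:old} holds uniformly in the dimension, and the next term is explicit. In the language of Hodges and Lehmann \cite{HL}, the deficiency of the product measurement is about $d(\log n-H_d)$ copies. In regular models the second-order loss is bounded and is governed by statistical curvature \cite{Efron}. Here the fourth moment of the score diverges logarithmically, which accounts for the growth of the deficiency.

Our second contribution is a converse in which the measurement is no longer fixed. Theorem~\ref{thm:converse} shows that every nonadaptive single-copy scheme satisfies
\[
 \cF_n^\col-\cF\ge\frac{d(d-1)}{n^2}\Big(\log\frac nd-C\Big),
\]
with analogous bounds for $\cP$ and $R$. For fidelity and purity, the product Haar measurement attains the coefficient of the logarithm. The proof combines the Bayesian Cram\'er--Rao inequality of van Trees (see \cite{GL}) with Bhattacharyya's idea of adding higher-order scores \cite{Bha}.

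Our third contribution covers the remaining regime $n/d\to\alpha<\infty$. Theorem~\ref{thm:prop} identifies the limits of $\cF_n^\loc$, $\cP_n^\loc$, and $R_n^\loc/\log d$ through one scalar equation. Equations of this kind were derived by the replica method for learning a direction from nonuniform examples \cite{RV}, and are known for generalized linear models and phase retrieval \cite{BKMMZ,MLKZ}. The threshold $\alpha=1$ is the spectral threshold of \cite{BBP}; compare \cite{MM}. What we add is a proof for the present model. Our leave-one-out argument follows the cavity method \cite{Tal}, and we take from \cite{Mon} the idea of deducing posterior concentration from the small effect of an additional observation.

Sections~\ref{sec:tools} and~\ref{sec:loo} collect the posterior tools and the leave-one-out identity. Sections~\ref{sec:exp} and~\ref{sec:entropy} prove the expansions and the sample count. Section~\ref{sec:converse} proves the converse, and Section~\ref{sec:prop} treats the proportional regime. The appendices contain two auxiliary proofs.

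\section{Posterior Prediction for a Fixed Observation}\label{sec:tools}
Throughout,
\[
 m=d-1,\qquad N=n+d,\qquad \nu=d/n,\qquad \ell=\log(n/d).
\]
Logarithms are natural, and inner products are antilinear in the first argument. The constants $C,C_0,C_1,\ldots$ and those in $O(\cdot)$ are absolute. We write $\rho_v=|v\rangle\langle v|$, and $\Phi$ denotes the unknown, uniformly distributed unit vector.

Let $\sigma$ be the posterior mean of $\rho_\Phi$ for some measurement of $n$ copies. Let $\lambda_1\ge\cdots\ge\lambda_d$ be its eigenvalues and $e_1,\ldots,e_d$ its eigenvectors. The three figures of merit are
\[
 \cF=\E\lambda_1,\qquad \cP=\E\Tr\sigma^2=\E\langle\Phi,\sigma\Phi\rangle,\qquad
 R=\E D(\rho_\Phi\Vert\sigma)=\E S(\sigma).
\]
By convexity, none of them gets worse when the observation is refined or extended. We use the abbreviations
\[
 p_j=|\langle e_j,\Phi\rangle|^2,\quad s=1-p_1,\quad \delta=1-\lambda_1,\quad
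 \kappa=\sum_{j\ge2}\lambda_j^2,\quad \gamma_j=N\lambda_j-1,\quad
 \Gamma=\sum_{j\ge2}\gamma_j=N\delta-m.
\]
If $\E_n$ denotes expectation given the $n$ outcomes, then $\E_np_j=\lambda_j$ and $\E_ns=\delta$.

The spectral floor in the next lemma is known \cite{Shc,HDW,WDH}. We need the stochastic ordering as well.

\begin{lemma}[Beta mixture]\label{lem:beta}
Suppose the posterior density is proportional to $\prod_{i\le n}|\langle u_i,\phi\rangle|^2$. Then $\sigma\ge I/N$, and the posterior law of $s$ stochastically dominates ${\rm Beta}(m,n+1)$.
\end{lemma}
\begin{proof}
Fix a unit vector $e$ and write $\phi=\sqrt{1-y}\,\ee^{i\theta}e+\sqrt y\,v$ with $v\perp e$. Under the prior, $y$ has density $my^{m-1}$. Averaging the squared modulus of a homogeneous polynomial of degree $n$ over $\theta$ and $v$ gives $\sum_kc_k(1-y)^{n-k}y^k$ with $c_k\ge0$. The posterior law of $y$ is therefore a mixture of the laws ${\rm Beta}(m+k,n+1-k)$, $0\le k\le n$. These increase stochastically in $k$, and their means are at most $1-1/N$.
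\end{proof}

\begin{lemma}[Entropy near the collective spectrum]\label{lem:ent}
If $\sigma\ge I/N$, then
\[
 0\le R_n^\col+\frac\Gamma N\log(n+1)-S(\sigma)\le\frac1N\sum_{j\ge2}\gamma_j\big(1+\log(1+\gamma_j)\big).
\]
\end{lemma}
\begin{proof}
The middle expression equals $D(\sigma\Vert(I+n\rho_{e_1})/N)$. The contribution of $\lambda_1\le(n+1)/N$ to this divergence is nonpositive. The other eigenvalues contribute $N^{-1}(1+\gamma_j)\log(1+\gamma_j)$, and $\log(1+\gamma_j)\le\gamma_j$.
\end{proof}

\section{A Leave-One-Out Identity for the Local Haar-POVM Model}\label{sec:loo}
\subsection{The model and a preliminary bound}
Given $\Phi$, the outcomes $U_1,\ldots,U_n$ are independent rays with density $d|\langle u,\Phi\rangle|^2$ relative to Haar measure. Their posterior mean is denoted by $\sigma_n$. By attaching an independent length and phase, we may represent an outcome by a vector $z\in\mathbb C^d$ with density $|\langle z,\Phi\rangle|^2$ relative to the standard complex Gaussian law. This does not change the posterior.

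\begin{fact}[{\cite[Theorem 2]{GKKT}, rank one}]
There is an estimator $\widetilde\rho(U_1,\ldots,U_n)$ such that, for every pure state $\rho_\Phi$ and every $y>0$,
$\Pr\{\|\widetilde\rho-\rho_\Phi\|_1^2\ge y\}\le\exp(2.2d-ny/480)$.
\end{fact}

\begin{lemma}[Preliminary concentration]\label{lem:tail}
For $y\ge1$, the $L^y$ norms of $s$ and $\delta$ are $O((d+y)/n)$. For a suitable $C_1$, each of $s$ and $\delta$ exceeds $C_1(d+y)/n$ with probability at most $\ee^{-y}$.
\end{lemma}
\begin{proof}
The variable $\Upsilon=\|\widetilde\rho-\rho_\Phi\|_2^2$ has $L^y$ norm $O((d+y)/n)$, and $\|\widetilde\rho-\sigma_n\|_2^2\le\E_n\Upsilon$ by Jensen's inequality. Since $\rho_{e_1}$ is a pure state closest to $\sigma_n$,
\[
 2s=\|\rho_\Phi-\rho_{e_1}\|_2^2\le4\|\rho_\Phi-\sigma_n\|_2^2\le8(\Upsilon+\E_n\Upsilon).
\]
Now use $\delta=\E_ns$ and Markov's inequality for the $y$th moment.
\end{proof}

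\subsection{The identity and its conditional mean}
\begin{proposition}[Leave-one-out identity]\label{prop:loo}
Let $\sigma^{(i)}$ be the posterior mean computed without $U_i$. Then
\begin{equation}\label{eq:loo}
 (n+d)\,\sigma_n=I+\sum_{i=1}^n\frac{\sigma^{(i)}\rho_{U_i}}{\Tr(\sigma^{(i)}\rho_{U_i})}.
\end{equation}
\end{proposition}
\begin{proof}
Fix the outcomes $u_i$. Let $g$ be a standard complex Gaussian vector, $f=\prod_i\langle u_i,g\rangle$, and $f_i=\prod_{k\ne i}\langle u_k,g\rangle$. Put $M=\E[gg^*|f|^2]$ and $M_i=\E[gg^*|f_i|^2]$. The integration-by-parts rule $\E[\bar g_kh]=\E[\partial h/\partial g_k]$, applied to $h=g_j|f|^2$, gives
\[
 M=\E|f|^2\,I+\sum_iM_i\rho_{u_i}.
\]
Divide by $\E|f|^2=\Tr(M_i\rho_{u_i})$. Polar coordinates show that $M/\E|f|^2=N\sigma_n$ and that $M_i$ is proportional to $\sigma^{(i)}$.
\end{proof}

Apply \eqref{eq:loo} to $n+1$ outcomes and evaluate it in $\Phi$. By exchangeability, for every bounded symmetric function $\varphi$ of these outcomes,
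\begin{equation}\label{eq:scalar}
 (N+1)\,\E[\varphi\Tr\sigma_{n+1}^2]=\E\varphi+(n+1)\,\E[\varphi Z],\qquad
 Z:=\frac{\langle\Phi,\sigma_nU_{n+1}\rangle\langle U_{n+1},\Phi\rangle}{\langle U_{n+1},\sigma_nU_{n+1}\rangle}.
\end{equation}
From now on $\lambda_j,p_j,s,\delta,\kappa$ refer to $\sigma_n$. Let $x_1,\ldots,x_d$ be independent standard exponential variables, with expectation $\E_x$, and set
\[
 L=\sum_{j\ge1}\lambda_jx_j,\quad Y=\sum_{j\ge2}\lambda_jx_j,\quad W=\sum_{j\ge2}p_jx_j,\quad
 V=\sum_{j\ge2}\lambda_jp_jx_j,\quad V'=\sum_{j\ge2}\lambda_jp_j^2x_j^2 .
\]
Note that $V\le sY$ and $0\le V'\le WV$.

\begin{lemma}[Conditional mean]\label{lem:Z}
The variable $\overline Z=\E[Z\mid\Phi,U_1,\ldots,U_n]$ lies in $[0,2]$ and satisfies
\begin{equation}\label{eq:Z}
 1-\overline Z=s^2+p_1^2\,\E_x\frac{x_1Y}L+2p_1\E_x\frac{WY}L-2p_1\E_x\frac{x_1V}L-\E_x\frac{2WV-V'}L .
\end{equation}
\end{lemma}
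\begin{proof}
Use the Gaussian representation of $U_{n+1}$ in the eigenbasis of $\sigma_n$, with $x_j=|z_j|^2$ and $y_j=\bar z_j\Phi_j$. Then $\overline Z$ is the Gaussian mean of $|\sum y_j|^2(\sum y_j)(\sum\lambda_j\bar y_j)/L$. Averaging over the phases of the $z_j$ gives
\[
 \overline Z=\E_x\frac{2(\sum_j\lambda_jp_jx_j)(\sum_jp_jx_j)-\sum_j\lambda_jp_j^2x_j^2}{L}\in[0,2].
\]
The numerator equals $\lambda_1x_1(p_1^2x_1+2p_1W)+2p_1x_1V+2WV-V'$. Substitute $\lambda_1x_1=L-Y$ and use $p_1^2+2p_1s=1-s^2$.
\end{proof}

The function $G(y)=\E_x[y/(x_1+y)]$ is increasing and concave, and $G(0)=0$. It equals $y\ee^yE_1(y)$, where $E_1$ is the exponential integral. By \cite[5.1.11 and 5.1.20]{AS},
\begin{equation}\label{eq:G}
 G(y)\le y\log(1+1/y),\qquad
 G(y)=y\big(\log(1/y)-\gamma_{\rm E}\big)+O\big(y^2(1+|\log y|)\big),
\end{equation}
where $\gamma_{\rm E}$ is Euler's constant. Weighting by $x_j$ adds an independent exponential variable $x'$ to $x_j$. Hence, for $j\ge2$,
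\begin{equation}\label{eq:b}
 \E_x\frac{x_jY}L=\E_x\,G\Big(\frac{Y+\lambda_jx'}{\lambda_1}\Big)\le b:=4\delta\log\frac\ee\delta .
\end{equation}
For $\delta\le1/2$, Jensen's inequality bounds the mean by $G(4\delta)\le b$. For $\delta>1/2$ we have $b>1$, and the bound is trivial.

\subsection{The effect of one more outcome}
\begin{lemma}[Purity increment]\label{lem:inc}
Let $c_{ij}=\E_n[p_ip_j]$, and let $v_j$ be the posterior variance of $p_j$. Then
\[
 \E_n\|\sigma_{n+1}-\sigma_n\|_2^2\ge\sum_{i\ne j}c_{ij}^2\,\E_x\frac{x_ix_j}L+\frac16\sum_jv_j^2,
\]
and the left side has mean $\cP_{n+1}^\loc-\cP_n^\loc$. Moreover, $\E_x[x_ix_j/L]\ge1/2$ for $i\ne j$, and $\E_x[x_1x_j/L]\ge1-b$ for $j\ge2$.
\end{lemma}
\begin{proof}
The statement about the mean is the orthogonality of martingale increments. Write $X=\sigma_{n+1}-\sigma_n$ in the eigenbasis of $\sigma_n$. Given the first $n$ outcomes, the next outcome $z$ has density $L$ relative to the Gaussian law. For any square-integrable $h(z)$, we have $\E_n[Xh]=\E_n[(\rho_\Phi-\sigma_n)h]$.

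For $i\ne j$ take $h=\bar z_iz_j/L$. Then $\E_n[X_{ij}h]=c_{ij}\E_x[x_ix_j/L]$ and $\E_n|h|^2=\E_x[x_ix_j/L]$. For the diagonal take $h=|z_j|^2$, whose mean given $\Phi$ is $1+p_j$. Then $\E_n[X_{jj}h]=v_j$ and $\E_nh^2=2+4\lambda_j\le6$. The Cauchy--Schwarz inequality, entry by entry, proves the display.

Finally, $\E_x[x_ix_j/L]\ge1/\E_x[x_ix_jL]=1/(1+\lambda_i+\lambda_j)$. The last bound follows from $x_1/L\ge1-Y/L$ and \eqref{eq:b}.
\end{proof}

\section{Finite-Sample Fidelity and Purity}\label{sec:exp}
Define the gaps
\[
 \Delta_n=\cF_n^\col-\cF_n^\loc=\E\Gamma/N,\qquad \Theta_n=\cP_n^\col-\cP_n^\loc .
\]
Put $\delta_*=m/N$ and $\kappa_*=m/N^2$, and let $s_*\sim{\rm Beta}(m,n+1)$. By Lemma~\ref{lem:beta}, $\delta\ge\delta_*$ and $\kappa\ge\kappa_*$, and we may couple $s_*$ so that $s\ge s_*$. For $n\ge2d$ we have $\delta\ge\nu/3$, and so $b=O(\delta\ell)$.

\subsection{A contracting recursion}
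\begin{lemma}[Recursion for the purity gap]\label{lem:rec}
Let $J=\E_x[Y^2/L]$ and
$\mathcal E_n=\E[(s^2-s_*^2)-\frac12(\delta^2-\delta_*^2)-\frac32(\kappa-\kappa_*)]$. For $n\ge2d$,
\begin{equation}\label{eq:rec}
 \Theta_{n+1}=\frac{n+1}{N+1}\Big(\frac12\Theta_n+\E J+\mathcal E_n\Big)+O(\nu^3\ell).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:b},
\[
 J\le\delta b,\qquad \E_x[WY/L]\le sb,\qquad \E_x[VY/L]\le s\delta b,\qquad \E_x[WV/L]\le s^2b.
\]
The relation $\lambda_1x_1=L-Y$ gives
\[
 \lambda_1\E_x\frac{x_1Y}L=\delta-J,\qquad
 \lambda_1\E_x\frac{x_1V}L=\sum_{j\ge2}\lambda_jp_j-\E_x\frac{VY}L .
\]
If $\delta\le1/2$, then $p_1^2/\lambda_1=1-2s+\delta+O((s+\delta)^2)$ and $p_1/\lambda_1=1+O(s+\delta)$. Since $\delta\le b$, formula \eqref{eq:Z} becomes
\[
 1-\overline Z=s^2+\delta-2s\delta+\delta^2-J+2\,\E_x\frac{WY}L-2\sum_{j\ge2}\lambda_jp_j+O\big((s+\delta)^2b\big).
\]
This also holds for $\delta>1/2$, because all terms are then bounded and $(s+\delta)^2b\ge1/4$. Use $\E_np_j=\lambda_j$, which implies $\E_nW=Y$, and bound the remainder by Lemma~\ref{lem:tail}. We obtain
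\[
 \E[1-\overline Z]=\E[\delta+s^2-\delta^2-2\kappa+J]+O(\nu^3\ell).
\]
Since $1-\cP_n^\loc=\E[2\delta-\delta^2-\kappa]$, identity \eqref{eq:scalar} with $\varphi=1$ now reads
\begin{equation}\label{eq:rec1}
 (N+1)(1-\cP_{n+1}^\loc)=m+(n+1)\Big(\tfrac12(1-\cP_n^\loc)+\E\big[s^2-\tfrac12\delta^2-\tfrac32\kappa+J\big]+O(\nu^3\ell)\Big).
\end{equation}
For the collective values, $1-\cP_n^\col=2m/N-md/N^2$ and $\E s_*^2=md/(N(N+1))$. Direct substitution gives
\[
 (N+1)(1-\cP_{n+1}^\col)=m+(n+1)\frac m{N+1},\qquad
 \frac m{N+1}=\tfrac12(1-\cP_n^\col)+\E s_*^2-\tfrac12\delta_*^2-\tfrac32\kappa_*+\frac{m(d+1)}{N^2(N+1)} .
\]
The last term is $O(\nu^3)$. Subtracting from \eqref{eq:rec1} proves \eqref{eq:rec}.
\end{proof}

\subsection{The second-order term}
\begin{theorem}[Dimension-uniform expansion]\label{thm:main}
For all $d\ge2$ and $n\ge2d$, with $\Xi_n$ as in \eqref{eq:Xi},
\[
 1-\cF_n^\loc=\frac{d-1}{n+d}+\Xi_n+O(\nu^3\ell^3),\qquad
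 \cP_n^\loc=\frac{(n+1)^2+d-1}{(n+d)^2}-2\Xi_n+O(\nu^3\ell^3).
\]
\end{theorem}
\begin{proof}
The claim is trivial for $n<4d$, so let $n\ge4d$. Between the sample sizes $\lceil n/2\rceil$ and $n$, both $\nu$ and $\ell$ change by bounded factors. We solve \eqref{eq:rec} twice over this range.

\emph{First pass.} Lemma~\ref{lem:tail} gives $\mathcal E_n=O(\nu^2)$ and $\E J\le\E[\delta b]=O(\nu^2\ell)$. Iterating \eqref{eq:rec} yields $\Theta_n=O(2^{-n/2}+\nu^2\ell)=O(\nu^2\ell)$. Since
\begin{equation}\label{eq:DT}
 \Theta_n=2\Delta_n-\E(\delta^2-\delta_*^2)-\E(\kappa-\kappa_*),
\end{equation}
we also have $\Delta_n=O(\nu^2\ell)$. Both bounds are trivially valid for $2d\le n<4d$ as well.

\emph{The term $\mathcal E_n$.} We have $\E(s-s_*)=\E(\delta-\delta_*)=\Delta_n$, and both differences are nonnegative. Truncate at $\tau=C_1(d+4\ell)/n=O(\nu\ell)$. By Lemma~\ref{lem:tail},
\begin{equation}\label{eq:trunc}
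 \E[s(s-s_*)]+\E[\delta(\delta-\delta_*)]\le2\tau\Delta_n+2\nu^4=O(\nu^3\ell^2).
\end{equation}
Now $s^2-s_*^2\le2s(s-s_*)$. Both $\delta^2-\delta_*^2$ and $\kappa-\kappa_*=\sum_{j\ge2}(\lambda_j-1/N)(\lambda_j+1/N)$ are at most $2\delta(\delta-\delta_*)$. Hence $\mathcal E_n=O(\nu^3\ell^2)$, and \eqref{eq:DT} gives $\Theta_n=2\Delta_n+O(\nu^3\ell^2)$.

\emph{The term $J$.} We have $\lambda_1J\le\E_x[YG(Y)]\le J$, so replacing $J$ by $\E_x[YG(Y)]$ costs at most $\delta^2b$. Put $Y_*=N^{-1}\sum_{j\ge2}x_j\le Y$ and $J_*=\E_x[Y_*G(Y_*)]$. Concavity gives $(yG(y))'\le2G(y)$, and therefore, by \eqref{eq:b},
\[
 0\le\E_x[YG(Y)]-J_*\le2\,\E_x[(Y-Y_*)G(Y)]\le2(\delta-\delta_*)b .
\]
By \eqref{eq:trunc} and $b=O(\delta\ell)$, it follows that $\E J=J_*+O(\nu^3\ell^3)$. The variable $NY_*$ has the gamma law of shape $m$. Thus $\E Y_*^2=md/N^2$ and $\E[Y_*^2\log(NY_*)]=(H_d-\gamma_{\rm E})md/N^2$. With \eqref{eq:G}, this gives
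\[
 J_*=\frac{md}{N^2}(\log N-H_d)+O(\nu^3\ell)=\Xi_n+O(\nu^3\ell).
\]

\emph{Second pass.} We have $(n+1)/(N+1)=1+O(\nu)$ and $\Xi_{n+1}-\Xi_n=O(\nu^2\ell/n)$. Hence \eqref{eq:rec} becomes
\[
 \Theta_{n+1}-2\Xi_{n+1}=\tfrac12(\Theta_n-2\Xi_n)+O(\nu^3\ell^3).
\]
Iteration gives $\Theta_n=2\Xi_n+O(\nu^3\ell^3)$, and then $\Delta_n=\Xi_n+O(\nu^3\ell^3)$.
\end{proof}

For a qubit, the theorem gives $1-\cF_n^\loc=1/n+(2\log n-5)/n^2+O(n^{-3}\log^3n)$.

\section{Relative-Entropy Risk and Sample Complexity}\label{sec:entropy}
Lemma~\ref{lem:ent} bounds $R_n^\loc-R_n^\col$ above by $\Delta_n\log(n+1)$. To show that this is sharp in large dimension, we must exclude the possibility that the excess $\Gamma$ is carried by a few eigenvalues. Lemma~\ref{lem:inc} does this.

\begin{theorem}[Relative-entropy gap]\label{thm:entropy}
There is an absolute $C_0$ such that, for all $d\ge2$ and $n\ge C_0d$,
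\[
 R_n^\loc=R_n^\col+\Xi_n\log n\,\Big[1+O\Big(\frac{\log\log n}{\log n}+\nu\ell^2\Big)\Big].
\]
\end{theorem}
\begin{proof}
For large $C_0$, both $\Xi_n$ and $\Delta_n$ are comparable to $\nu^2\ell$. The upper bound follows from Lemma~\ref{lem:ent} and Theorem~\ref{thm:main}.

For the lower bound, put $h=\lceil d/\log n\rceil\le d$. For $n\le k\le n+h$ we have $\Xi_k=\Xi_n+O(\nu^3\ell)$. Hence Theorem~\ref{thm:main} and \eqref{eq:col} give
$\cP_{n+h}^\loc-\cP_n^\loc\le2mh/N^2+O(\nu^3\ell^3)$.
So there is a $k$ with $n\le k<n+h$ and
\begin{equation}\label{eq:goodk}
 \tfrac12(\cP_{k+1}^\loc-\cP_k^\loc)\le\frac m{N^2}\big(1+O(\nu\log^4n)\big).
\end{equation}
In the rest of the proof, all spectral quantities refer to $\sigma_k$.

Let $\tau=C_1(d+3\log n)/n$ and $\theta=6\tau\log(\ee/\tau)$. Then $\theta=O(\nu\log^2n)$, and $\theta\le1/2$ if $C_0$ is large. For $j\ge2$ we have $c_{1j}=\lambda_j-\E_k[sp_j]$, so
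\[
 \lambda_j^2\ge c_{1j}^2\ge(1-2\tau)\lambda_j^2-2\lambda_j\,\E_k\mathbf 1_{\{s>\tau\}} .
\]
On $\{\delta\le\tau\}$ we have $2\tau+b\le\theta$. Keep only the entries $(1,j)$ and $(j,1)$ in Lemma~\ref{lem:inc}, and use Lemma~\ref{lem:tail} for the exceptional events. This gives
\[
 \tfrac12(\cP_{k+1}^\loc-\cP_k^\loc)\ge(1-\theta)\,\E\kappa-3n^{-3}.
\]
With \eqref{eq:goodk}, we obtain $(k+d)^2\E\kappa\le m+O(m\nu\log^4n)$. Since $(k+d)^2\kappa\ge m+\sum_{j\ge2}\gamma_j^2$, it follows that
\[
 \E\sum_{j\ge2}\gamma_j^2=O(m\nu\log^4n),
\]
while $\E\Gamma=(k+d)\Delta_k$ is comparable to $m\nu\ell$. Jensen's inequality with weights $\gamma_j/\E\Gamma$ gives
\[
 \E\sum_{j\ge2}\gamma_j\log(1+\gamma_j)\le\E\Gamma\,\log\Big(1+\frac{\E\sum_{j\ge2}\gamma_j^2}{\E\Gamma}\Big)=O(\E\Gamma\log\log n).
\]
By monotonicity and Lemma~\ref{lem:ent},
\[
 R_n^\loc\ge R_k^\loc\ge R_k^\col+\Delta_k\big(\log n-O(\log\log n)\big).
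\]
Here $\Delta_k=\Xi_n+O(\nu^3\ell^3)$. Finally,
\begin{equation}\label{eq:dR}
 \frac{\partial}{\partial n}R_n^\col=-\frac{m\log(n+1)}{N^2}
\end{equation}
and $k-n<d/\log n$ imply $R_n^\col-R_k^\col=O(\nu^2)$, which the stated remainder absorbs.
\end{proof}

\begin{corollary}[Sharp sample count]\label{cor:count}
For $0<\epsilon\le1$, let $n^\loc$ and $n^\col$ be the least $n$ with $R_n^\loc\le\epsilon$ and $R_n^\col\le\epsilon$, respectively. As $d/\epsilon\to\infty$ in any manner,
\[
 n^\loc=(1+o(1))\frac{d-1}\epsilon\log\frac d\epsilon,\qquad
 n^\loc-n^\col=(1+o(1))\,d\log\Big(\frac1\epsilon\log\frac d\epsilon\Big).
\]
\end{corollary}
\begin{proof}
When $n/d\to\infty$, \eqref{eq:col} gives $R_n^\col\sim(m/n)\log n$. Hence $n_0:=n^\col\sim(m/\epsilon)\log(d/\epsilon)$, and $n_0/d\to\infty$. Fix $c>0$ and put $n=n_0+\lfloor cd\log(n_0/d)\rfloor$, so that $n\sim n_0$. By \eqref{eq:dR} and Theorem~\ref{thm:entropy},
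\[
 R_n^\loc=\epsilon+\big(1-c+o(1)\big)\frac{md\log(n_0/d)\log n_0}{n_0^2}.
\]
This is eventually below $\epsilon$ if $c>1$ and above $\epsilon$ if $c<1$. Monotonicity in $n$ completes the proof.
\end{proof}

\section{A Converse for Nonadaptive Single-Copy Measurements}\label{sec:converse}
A \emph{nonadaptive single-copy scheme} applies a POVM $M_i$ to the $i$th copy. The POVMs are arbitrary and may depend on a shared random seed, but not on the outcomes.

\begin{theorem}[Nonadaptive converse]\label{thm:converse}
There is an absolute $C$ such that, for all $n\ge d\ge2$, every nonadaptive single-copy scheme satisfies
\[
 \cF\le\cF_n^\col-\frac{d(d-1)}{n^2}(\ell-C),\qquad
 \cP\le\cP_n^\col-\frac{2d(d-1)}{n^2}(\ell-C),\qquad
 R\ge R_n^\col+\frac{d(d-1)}{n^2}(\ell-C)_+^2 .
\]
\end{theorem}

We may assume that $\ell$ exceeds a large constant, since otherwise \eqref{eq:col} suffices. We may also condition on the seed and refine each effect into rank-one effects. Thus $M_i(dv)=\rho_v\,\mu_i(dv)$, where $\mu_i$ is a measure of mass $d$ on unit vectors and $\int\rho_v\,\mu_i(dv)=I$. Put $\mu=\sum_i\mu_i$.

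\subsection{Scores and integration by parts}
For unit vectors $\phi$ and $v$, set
\[
 Q=I-\rho_\phi,\qquad t=|\langle v,\phi\rangle|^2,\qquad w=\frac{Qv}{\langle\phi,v\rangle}.
\]
Then $|w|^2=(1-t)/t$, and $tw=Q\rho_v\phi$ is smooth in $\phi$. Write $t_i,w_i$ for the values at the $i$th outcome. The likelihood is $\mathcal L=\prod_it_i$, and the score is $\xi=\sum_iw_i$. Given $\Phi=\phi$, the $w_i$ are independent, and $\int\rho_v\,\mu_i(dv)=I$ implies
\begin{equation}\label{eq:wmom}
 \E_\phi w_i=0,\qquad \E_\phi[w_iw_i^*]\le Q .
\end{equation}
Whatever $\mu_i$ is, the unconditional density of $t_i$ is $md\,t(1-t)^{m-1}$. In particular, $\E|w_i|^2=m$ and $\E|\xi|^2=nm$.

A tensor field $B$ on the sphere is \emph{horizontal} if $B(\phi)\in(\phi^\perp)^{\otimes j}$. We extend fields to $\mathbb C^d\setminus\{0\}$ so that they are constant along real rays. Using Wirtinger derivatives, define
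\[
 (\dv B)_I=\sum_k\frac{\partial B_{Ik}}{\partial\phi_k},\qquad
 \overline\nabla B=Q^{\otimes(j+1)}\Big(\frac{\partial B_I}{\partial\bar\phi_k}\Big)_{I,k},
\]
where $I$ denotes a multi-index. Double brackets and $\|\cdot\|$ denote the inner product and norm of fields in $L^2(d\phi)$.

If $B$ is a smooth horizontal vector field and $g$ is standard Gaussian, then $\E\dv B(g)=\E\langle g,B(g)\rangle=0$. By homogeneity, $\int\dv B\,d\phi=0$. Consequently, for smooth horizontal fields of orders $j$ and $j+1$,
\begin{equation}\label{eq:adj}
 \langle\!\langle B',\dv B\rangle\!\rangle=-\langle\!\langle\overline\nabla B',B\rangle\!\rangle .
\end{equation}
For $y\perp\phi$, the derivative $\partial_y=\sum_ky_k\partial/\partial\phi_k$ satisfies $\partial_y\phi=y$ and $\partial_y\bar\phi=0$. Hence $\partial_yt=t\langle w,y\rangle$ and $\partial_yw=-y$. The divergence of a horizontal vector field is the trace of $y\mapsto\partial_yB$ on $\phi^\perp$, so $\dv w=-m$. For a constant matrix $A$ and a smooth function $h$, these rules give
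\begin{gather}
 \overline\nabla t=tw,\qquad \overline\nabla(QA\phi)=0,\qquad
 \dv(QA\phi)=\Tr A-d\langle\phi,A\phi\rangle,\label{eq:calc1}\\
 \dv\big(h(t)w^{\otimes(j+1)}\big)=\big[(1-t)h'(t)-(m+j)h(t)\big]w^{\otimes j}.\label{eq:calc2}
\end{gather}

Now let $A$ be a bounded function of the outcomes. Let $B$ be a horizontal two-tensor field, depending on the outcomes, such that $\mathcal LB$ is smooth in $\phi$. Put $\eta=\dv(\mathcal LB)/\mathcal L$. Since $\overline\nabla\mathcal L=\mathcal L\xi$, equations \eqref{eq:adj} and \eqref{eq:calc1} give
\begin{equation}\label{eq:vT}
 \E_n\langle\xi,QA\Phi\rangle=d\Tr(A\sigma)-\Tr A,\qquad \E_n\langle\eta,QA\Phi\rangle=0 .
\end{equation}
We may therefore replace $\xi$ by $\xi-\eta/n$ in the first identity. The aim is to choose $B$ so that this reduces the second moment.

\subsection{A corrected score}
Put $a=6/n$ and define the fields
\[
 \mathsf T_j[h]=\int h(t)\,(tw)^{\otimes j}\mu(dv),\qquad
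 \mathsf A=\mathsf T_2\Big[\frac1t\Big],\qquad \mathsf C=\mathsf T_3\Big[\frac1{t(t+a)}\Big],
\]
with integrands set to zero at $t=0$. Both $\mathsf A$ and $\mathsf C$ vanish for the Haar POVM. The following lemma, proved in Appendix~\ref{app:jacobi}, shows that a scheme gains nothing in our bound by making them nonzero.

\begin{lemma}[Compensation of anisotropy]\label{lem:aniso}
There is a smooth horizontal two-tensor field $K$, independent of the outcomes, such that
\[
 \frac{\|\mathsf C\|^2+\|\dv K\|^2}n+2\|K\|^2-2\operatorname{Re}\langle\!\langle\mathsf A,K\rangle\!\rangle\le1 .
\]
\end{lemma}

\begin{lemma}[Second moment of the corrected score]\label{lem:score}
The field $B$ can be chosen so that $\E|\xi-\eta/n|^2\le nm\,[1-\nu(\ell-C_2)]$.
\end{lemma}
\begin{proof}
We identify two-tensors with matrices. Define
\[
 B_i=\frac{t_i}{t_i+a}\,w_i^{\otimes2},\qquad \beta_i=\E_\phi B_i,\qquad
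 \widetilde B_i=B_i-\beta_i,\qquad B=K+\sum_i\widetilde B_i .
\]
Both $t_iB_i$ and $\beta_i$ are smooth in $\phi$, and so is $\mathcal LB$. By \eqref{eq:wmom}, $\beta_i$ has operator norm at most one. With $h(t)=t^2/(t+a)$, formula \eqref{eq:calc2} gives $\dv(t_iB_i)=g(t_i)\,t_iw_i$, where
\[
 g(t)=\frac{(1-t)h'(t)-d\,h(t)}t,\qquad |g(t)|\le\frac2{t+a}+d .
\]
Also $\dv\beta_i=\E_\phi[g(t_i)w_i]$. The product rule therefore yields
\begin{equation}\label{eq:eta}
 \eta=\dv K+\sum_i(\eta_i+K\bar w_i)+\sum_{i\ne k}\widetilde B_i\bar w_k,\qquad
 \eta_i=g(t_i)w_i-\E_\phi[g(t_i)w_i]-\beta_i\bar w_i .
\end{equation}
Given $\phi$, the three parts of \eqref{eq:eta} are orthogonal, because $\eta_i$, $w_i$, and $\widetilde B_i$ are centered and different outcomes are independent.

We need three integrals against the density of $t_i$. First, integration by parts gives
\[
 \E[g(t_i)|w_i|^2]=md\int_0^1\frac{[(1-t)^dh(t)]'}t\,dt=md\int_0^1\frac{(1-t)^d}{t+a}\,dt=:\Omega .
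\]
Using $(1-t)^d\ge1-dt$ on $[0,1/d]$, we find $\Omega\ge md(\ell-1-\log6)$. Second,
\[
 \E|\widetilde B_i|^2\le\E\Big[\frac{t_i}{t_i+a}|w_i|^4\Big]=\Omega .
\]
Third, $\E[g(t_i)^2|w_i|^2]\le8md/a+2d^2m$, so $\E|\eta_i|^2=O(nd^2)$.

For the last part of \eqref{eq:eta}, only coinciding pairs $\{i,k\}$ contribute to the second moment. By \eqref{eq:wmom}, $\E|\widetilde B_i\bar w_k|^2\le\Omega$. Moreover,
\[
 \E_\phi\langle\widetilde B_i\bar w_k,\widetilde B_k\bar w_i\rangle=\langle\mathsf C_i,\mathsf C_k\rangle,\qquad
 \mathsf C_i:=\E_\phi[B_i\otimes w_i],
\]
because $\mathsf C_i$ is a symmetric tensor. Since $\sum_i\mathsf C_i=\mathsf C$, these cross terms sum to at most $|\mathsf C|^2$. Altogether,
\[
 \E|\eta|^2\le\|\dv K\|^2+2n\|K\|^2+O(n^2d^2)+n^2\Omega+\|\mathsf C\|^2 .
\]
Only the middle part of \eqref{eq:eta} correlates with $\xi$. As $\sum_i\E_\phi w_i^{\otimes2}=\mathsf A$ and $|\E\langle w_i,\beta_i\bar w_i\rangle|\le m$,
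\[
 \operatorname{Re}\E\langle\xi,\eta\rangle\ge\operatorname{Re}\langle\!\langle\mathsf A,K\rangle\!\rangle+n\Omega-nm .
\]
Expanding the square and applying Lemma~\ref{lem:aniso} gives $\E|\xi-\eta/n|^2\le nm-\Omega+O(d^2)$.
\end{proof}

\subsection{Proof of the converse and its sample count}
\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $\mathcal G=\{\Gamma\le2m\}$ and $\varpi=\Pr(\mathcal G^c)$, and take $A=\rho_{e_1}\mathbf 1_{\mathcal G}$. On $\mathcal G$ we have $\delta\le3m/N$. By \eqref{eq:vT},
\[
 \E\langle\xi-\eta/n,QA\Phi\rangle=\E[(m-d\delta)\mathbf 1_{\mathcal G}]\ge m(1-3\nu)(1-\varpi).
\]
On the other hand, $\E|QA\Phi|^2=\E[s(1-s)\mathbf 1_{\mathcal G}]\le\E[\delta\mathbf 1_{\mathcal G}]$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:score} give
\[
 N\,\E[\delta\mathbf 1_{\mathcal G}]\ge m(1+\theta)(1-\varpi)^2,\qquad \theta=\nu(\ell-C_3)\in[0,\tfrac12].
\]
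Subtracting $m(1-\varpi)$, we get $\E[\Gamma\mathbf 1_{\mathcal G}]\ge m\theta-2m\varpi$. In terms of $\Gamma'=\min\{\Gamma,2m\}$, this is
\begin{equation}\label{eq:key}
 \E\Gamma'\ge m\nu(\ell-C_3).
\end{equation}

By Lemma~\ref{lem:beta}, the spectrum of $\sigma$ is majorized by $(n+1-\Gamma',\,1+\Gamma',\,1,\ldots,1)/N$. Comparing with this spectrum, and applying Lemma~\ref{lem:ent} to it, we obtain
\[
 \lambda_1\le\cF_n^\col-\frac{\Gamma'}N,\qquad
 \Tr\sigma^2\le\cP_n^\col-\frac{2\Gamma'(n-2m)}{N^2},\qquad
 S(\sigma)\ge R_n^\col+\frac{\Gamma'}N(\ell-2).
\]
Take expectations and insert \eqref{eq:key}. Since $\nu\ell\le1$, the factors $1-O(\nu)$ can be absorbed into $C$.
\end{proof}

\begin{corollary}[Optimal nonadaptive sample count]
Let $d\ge2$ and $0<\epsilon\le1/2$. The least number of copies for which some nonadaptive single-copy scheme attains $1-\cF\le\epsilon$ is
\[
 \frac{d-1}\epsilon+d\log\frac1\epsilon+O(d),
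\]
and the product Haar measurement attains this count. The collective count is $\lceil(d-1)/\epsilon\rceil-d$.
\end{corollary}
\begin{proof}
For $n/d$ above an absolute constant, the value in Theorem~\ref{thm:main} and the bound in Theorem~\ref{thm:converse} on $1-\cF$ both have the form $m/(n-d\ell+O(d))$. For small $\epsilon$, \eqref{eq:col} forces $n$ into this range, and solving $n-d\log(n/d)=m/\epsilon+O(d)$ gives the claim. For $\epsilon$ bounded below, the count is $O(d)$.
\end{proof}

These Bayes lower bounds also bound the worst-case risk. The product Haar rule has constant risk by covariance, so the same count holds in the minimax sense.

\section{The Proportional Regime}\label{sec:prop}
Let $x$ be standard exponential and define
\[
 \omega(q)=\E\frac{(1-q)x}{qx+1-q},\qquad 0\le q\le1 .
\]
This function is continuous and decreases strictly from $1$ to $0$. Put $q(\alpha)=0$ for $\alpha\le1$. For $\alpha>1$, let $q(\alpha)$ be the solution of $\alpha\,\omega(q)=1$. Then $q(\alpha)$ is continuous in $\alpha$.

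\begin{lemma}[Positive overlap above the threshold]\label{lem:bbp}
If $d\to\infty$ and $n/d\to\alpha>1$, there is $c_\alpha>0$ such that $\Pr\{\lambda_1\ge c_\alpha\}\to1$.
\end{lemma}
The proof is in Appendix~\ref{app:bbp}.

\begin{theorem}[Proportional limit]\label{thm:prop}
If $d\to\infty$ and $n/d\to\alpha\in[0,\infty)$, then
\[
 \cF_n^\loc\to q(\alpha),\qquad \cP_n^\loc\to q(\alpha)^2,\qquad \frac{R_n^\loc}{\log d}\to1-q(\alpha).
\]
\end{theorem}
\begin{proof}
The three quantities are monotone in $n$, the function $q$ is continuous, and $0\le R_n^\loc\le\log d$. It therefore suffices to prove the limits for each $\alpha>1$ along one sequence $n=n_d\sim\alpha d$. The increments of $\cP_n^\loc$ sum to at most one. So we may choose $n_d$ in a window of length $O(d/\log d)$ above $\alpha d$ such that
\[
 \cP_{n+1}^\loc-\cP_n^\loc=O(d^{-1}\log d).
\]
Below, $o_p(1)$ denotes convergence to zero in probability.

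\emph{Posterior concentration.} By Lemma~\ref{lem:inc}, $\E[\sum_{j\ge2}c_{1j}^2+v_1^2]=O(d^{-1}\log d)$. In particular, $p_1-\lambda_1=o_p(1)$. Fix $\zeta\in(0,1)$ and let $\mathcal S=\{j\ge2:\lambda_j>d^{\zeta-1}\}$, so that $|\mathcal S|\le d^{1-\zeta}$. Bounding the posterior covariance of $p_1$ and $\sum_{\mathcal S}p_j$ by $\sqrt{v_1}$ gives
\[
 \lambda_1\sum_{j\in\mathcal S}\lambda_j\le\Big(|\mathcal S|\sum_{j\ge2}c_{1j}^2\Big)^{1/2}+\sqrt{v_1}=o_p(1).
\]
By Lemma~\ref{lem:bbp}, $\sum_{\mathcal S}\lambda_j=o_p(1)$. Hence $\kappa\le\lambda_2=o_p(1)$, and
\begin{equation}\label{eq:Sprop}
 (1-\zeta)\big(\delta-o_p(1)\big)\log d\le S(\sigma_n)\le\delta\log d+\log2 .
\end{equation}

\emph{The limit of $\overline Z$.} We evaluate \eqref{eq:Z}, using that $\lambda_1\ge c_\alpha$ with probability tending to one. Since $\E_x|Y-\delta|\le\sqrt\kappa$, we have $\E_x[x_1Y/L]=\omega(\lambda_1)+o_p(1)$. The equality in \eqref{eq:b} and the uniform continuity of $G$ give
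\[
 \E_x[WY/L]=s\,G(\delta/\lambda_1)+o_p(1)=\delta-\lambda_1\omega(\lambda_1)+o_p(1).
\]
Next, $V\le\lambda_2W$ gives $\E_x[x_1V/L]\le\lambda_2/\lambda_1$. Together with $V\le L$, it also gives $V/L\le(\lambda_2W/(\lambda_1x_1))^{1/2}$, so $\E_x[WV/L]=O(\sqrt{\lambda_2/\lambda_1})$. Therefore
\[
 \overline Z=\lambda_1^2\big(1+\omega(\lambda_1)\big)+o_p(1).
\]

\emph{The fixed point.} The Cauchy--Schwarz inequality gives $|Z|^2\le|\langle z,\Phi\rangle|^2/L$. By H\"older's inequality, $\E|Z|^{3/2}$ is bounded by an absolute constant, because convexity gives $\E_xL^{-9/10}\le\E_xx_1^{-9/10}<\infty$. Thus $Z$ is uniformly integrable. Use \eqref{eq:scalar} with $\varphi=1-\alpha\,\omega(\lambda_1(\sigma_{n+1}))$. As $\|\sigma_{n+1}-\sigma_n\|_2=o_p(1)$, we may replace $\varphi$ by $\varphi_0=1-\alpha\,\omega(\lambda_1)$ and $\Tr\sigma_{n+1}^2$ by $\lambda_1^2$. We may then replace $Z$ by $\overline Z$. After division by $d$,
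\[
 (1+\alpha)\,\E[\varphi_0\lambda_1^2]=\alpha\,\E\big[\varphi_0\lambda_1^2(1+\omega(\lambda_1))\big]+o(1).
\]
Equivalently, $\E[\lambda_1^2(1-\alpha\,\omega(\lambda_1))^2]\to0$. By Lemma~\ref{lem:bbp}, $\lambda_1\to q(\alpha)$ in probability. This proves the limits of $\cF_n^\loc$ and $\cP_n^\loc$. Letting $\zeta\downarrow0$ in \eqref{eq:Sprop} proves the last limit.
\end{proof}

The collective fidelity tends to $\alpha/(1+\alpha)$, which is positive for every $\alpha>0$. The product Haar measurement has no limiting overlap with the true state until $n/d$ exceeds one.

\section{Discussion}
The product Haar measurement matches the collective optimum to first order exactly when many copies per dimension are available, and it falls short by about $d\log(n/d)$ copies. For fidelity and purity, every nonadaptive single-copy scheme falls short by at least this amount, up to $O(d)$. One identity, \eqref{eq:loo}, yields both the second-order term and the proportional limit, without evaluating any permanent.

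Several questions remain open. The converse does not determine the optimal term of order $d^2/n^2$, and it does not cover adaptive schemes, for which the independence used in \eqref{eq:eta} fails. Its relative-entropy bound contains $\log^2(n/d)$, while Theorem~\ref{thm:entropy} contains $\log(n/d)\log n$. The two match when $\log d=o(\log n)$, and in particular in every fixed dimension, but not in general. We have not evaluated the absolute constants in the remainders, and we give no efficient algorithm for computing the posterior mean.

\appendices
\section{Proof of Lemma~\ref{lem:aniso}}\label{app:jacobi}
We diagonalize the fields with Jacobi polynomials \cite[Ch.~IV]{Szego}. Let $f_k$ be the multiple of ${}_2F_1(-k,k+m;1;t)$ with $f_k^{(k)}=1$. For fixed $j$, the derivatives $f_k^{(j)}$, $k\ge j$, form a complete orthogonal system in
\[
 \mathcal H_j=L^2\big([0,1],\,t^j(1-t)^{j+m-1}dt\big).
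\]
With $\Lambda_{j,k}=(k-j)(k+m+j)$, they satisfy
\begin{equation}\label{eq:ode}
 t(1-t)f_k^{(j+2)}+\big(j+1-(m+2j+1)t\big)f_k^{(j+1)}=-\Lambda_{j,k}f_k^{(j)} .
\end{equation}

\subsection{Orthogonal fields}
Put $\mathsf Y_{j,k}=\mathsf T_j[f_k^{(j)}]$. These fields are smooth and horizontal. Equation \eqref{eq:calc1} gives $\overline\nabla\mathsf Y_{j,k}=\mathsf Y_{j+1,k}$. Equations \eqref{eq:calc2} and \eqref{eq:ode} give $\dv\mathsf Y_{j+1,k}=-\Lambda_{j,k}\mathsf Y_{j,k}$. By \eqref{eq:adj}, used in both orders,
\[
 \langle\!\langle\mathsf Y_{j+1,k},\mathsf Y_{j+1,l}\rangle\!\rangle
 =\Lambda_{j,l}\langle\!\langle\mathsf Y_{j,k},\mathsf Y_{j,l}\rangle\!\rangle
 =\Lambda_{j,k}\langle\!\langle\mathsf Y_{j,k},\mathsf Y_{j,l}\rangle\!\rangle .
\]
The numbers $\Lambda_{j,k}$, $k\ge j$, are distinct. Hence the fields $\mathsf Y_{j,k}$ are orthogonal for fixed $j$, and $\|\mathsf Y_{j+1,k}\|^2=\Lambda_{j,k}\|\mathsf Y_{j,k}\|^2$.

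Since $|tw|^2=t(1-t)$, Minkowski's inequality shows that $\mathsf T_j$ is bounded from $\mathcal H_j$ to $L^2(d\phi)$. We have $1/t\in\mathcal H_2$ and $1/(t(t+a))\in\mathcal H_3$. Their Jacobi expansions thus give convergent series
\[
 \mathsf A=\sum_{k\ge2}a_k\mathsf Y_{2,k},\qquad \mathsf C=\sum_{k\ge3}c_k\mathsf Y_{3,k}.
\]

\subsection{Comparison of the coefficients}
By the Rodrigues formula, $t^j(1-t)^{j+m-1}f_k^{(j)}$ is proportional to the $(k-j)$th derivative of $t^k(1-t)^{k+m-1}$. Integrating by parts $k-j$ times shows that the coefficient of $f_k^{(j)}$ in $h$ is $\E h^{(k-j)}(\mathsf b)$, where $\mathsf b\sim{\rm Beta}(k+1,k+m)$. The boundary terms vanish for our two functions, since $h^{(i)}(t)=O(t^{-1-i})$ at zero and $j\ge2$. Thus $|a_k|=(k-2)!\,\E\mathsf b^{1-k}$.

Writing $1/(t(t+a))=a^{-1}\int_0^a(t+y)^{-2}dy$, we get for $k\ge3$
\[
 |c_k|=\frac{(k-2)!}a\,\E\int_0^a(\mathsf b+y)^{1-k}dy
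 \le(k-2)!\,\min\Big\{\E\mathsf b^{1-k},\frac{\E\mathsf b^{2-k}}{a(k-2)}\Big\}.
\]
Here $\E\mathsf b^{2-k}/\E\mathsf b^{1-k}=2/(k+m+2)$. With $r_k=\Lambda_{2,k}/n$ and $a=6/n$, this gives $|c_k|\le|a_k|\min\{1,1/(3r_k)\}$.

\subsection{Choice of the field}
Put $\theta_k=1/(2+2r_k)$ and $K=\sum_{k=3}^{k_0}\theta_ka_k\mathsf Y_{2,k}$. For $k\ge3$ we have $\Lambda_{1,k}\le2\Lambda_{2,k}$, and
$\|\dv\mathsf Y_{2,k}\|^2=\Lambda_{1,k}\|\mathsf Y_{2,k}\|^2$. By orthogonality, each index $3\le k\le k_0$ contributes to the expression in Lemma~\ref{lem:aniso} at most
\[
 a_k^2\|\mathsf Y_{2,k}\|^2\Big[\min\Big\{r_k,\frac1{9r_k}\Big\}+(2+2r_k)\theta_k^2-2\theta_k\Big]
 =a_k^2\|\mathsf Y_{2,k}\|^2\Big[\min\Big\{r_k,\frac1{9r_k}\Big\}-\frac1{2+2r_k}\Big].
\]
This is nonpositive, as one checks separately for $r_k\le1/3$ and $r_k\ge1/3$. The indices $k>k_0$ contribute only the tail of the convergent series for $\|\mathsf C\|^2/n$, which is at most one for large $k_0$.\hfill$\square$

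\section{Proof of Lemma~\ref{lem:bbp}}\label{app:bbp}
We use the standard argument for rank-one perturbations \cite{BBP,BN}. Let $X$ be the $d\times n$ matrix whose columns are the Gaussian representatives $z_i/\sqrt n$, and let $\widehat v$ be a top left singular vector. Choose coordinates in which $\Phi$ is the first basis vector. The first row $r^*$ of $X$ satisfies $|r|^2\to2$ in probability. The remaining rows form a matrix $X_0$, independent of $r$, with independent complex Gaussian entries of variance $1/n$.

Put $c=1/\alpha<1$. We use two classical results \cite[Chs.~3 and 5]{BS}. First, $\|X_0\|_{\rm op}\to1+\sqrt c$. Second, for $y>(1+\sqrt c)^2$, the Marchenko--Pastur theorem gives
\[
 \frac1n\Tr(y-X_0^*X_0)^{-1}\to\mathsf g(y)=\frac{y+1-c-\sqrt{(y+1-c)^2-4y}}{2y}.
\]
As $y\downarrow(1+\sqrt c)^2$, the value $\mathsf g(y)$ tends to $1/(1+\sqrt c)>1/2$. Fix $y>(1+\sqrt c)^2$ with $2\mathsf g(y)>1$.

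The law of $X_0^*X_0$ is unitarily invariant, so $r^*(y-X_0^*X_0)^{-1}r\to2\mathsf g(y)>1$ in probability. Hence $X^*X=X_0^*X_0+rr^*$ has an eigenvalue above $y$ with probability tending to one. On that event,
\[
 \sqrt y\le|X^*\widehat v|\le|\langle\Phi,\widehat v\rangle|\,|r|+\|X_0\|_{\rm op}.
\]
So there is $c_\alpha>0$ such that $|\langle\Phi,\widehat v\rangle|^2\ge2c_\alpha$ with probability tending to one. Finally,
\[
 \lambda_1\ge\langle\widehat v,\sigma_n\widehat v\rangle\ge2c_\alpha\Pr\big\{|\langle\Phi,\widehat v\rangle|^2\ge2c_\alpha\bigm|X\big\},
\]
and the conditional probability tends to one in probability.\hfill$\square$

\end{document}
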